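# A short proof that globality of scalar Cauchy problems is $\mathbf{\Sigma}^0_4$-complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** Andretta and Marcone showed that the one-dimensional Cauchy problems with continuous right-hand side which admit a global solution form a $\mathbf{\Sigma}^0_4$-complete set. We give a short self-contained proof. The lower bound comes from an explicit differential equation. For the upper bound we let solutions take the values $\pm\infty$, which turns the solutions of a Cauchy problem into a compact lattice.

## 1. Introduction

Let $C(\mathbb{R}^2)$ be the space of continuous real functions on the plane, with the topology of uniform convergence on compact sets. A triple $(F,x,y)\in C(\mathbb{R}^2)\times\mathbb{R}^2$ stands for the Cauchy problem
$$\varphi'(t)=F(t,\varphi(t)),\qquad \varphi(x)=y.$$
A solution is *global* if its domain is $\mathbb{R}$. Let $\mathcal{G}$ be the set of triples which have a global solution, and let $\mathcal{G}_{(x,y)}=\{F\mid (F,x,y)\in\mathcal{G}\}$. We prove the following result of Andretta and Marcone [1, theorem 5.21].

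**Theorem.** *The set $\mathcal{G}$ is $\mathbf{\Sigma}^0_4$-complete, and so is $\mathcal{G}_{(x,y)}$ for every $(x,y)\in\mathbb{R}^2$.*

The restriction to dimension one is essential: in higher dimension the corresponding set is $\mathbf{\Sigma}^1_1$-complete [2]. Effective questions about differential equations are studied in [4], but we know of no proof of the theorem other than the original one.

In [1] hardness is proved by prescribing infinitely many curves with matching slopes and extending their slopes to a field on the plane, with the help of an earlier construction in that paper. We keep the plan of that reduction: a solution first chooses how many tests to skip, and it passes each later test only if local uniqueness fails there. We implement it by running three kinds of autonomous equations in succession. One logarithmic substitution then produces all the asymptotes to $-\infty$, and no extension problem arises.

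The upper bound in [1] is obtained from partial solutions with varying domains and limits of their graphs in the Fell topology. The problems solvable on a right half-line are divided into three classes, whose complexity is computed from several auxiliary families of sets. Two ideas of that proof are retained here: taking maxima and minima of solutions, and asking whether asymptotes of both signs occur arbitrarily late. The simplification comes from allowing infinite values. All solutions then have the same domain, and one application of Arzelà–Ascoli gives both closure under countable suprema and infima and all the complexity estimates. Two classes suffice, and the double recursion of [1, lemma 5.17] is replaced by a single formula, of a kind familiar from the Katětov–Tong insertion theorem [6].

Section 2 collects the standard facts we need. Section 3 contains the lower bound and section 4 the upper bound. No result of [1] is used.

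## 2. Preliminaries

We write $\mathbb{N}=\{0,1,\dots\}$, $\mathbb{P}=\{1,2,\dots\}$ and $a^+=\max(a,0)$. The symbols $\vee$ and $\wedge$ denote maximum and minimum, and $\forall^\infty$ means "for all but finitely many".

From analysis we use the Arzelà–Ascoli theorem and three textbook facts about equations with continuous right-hand side: local solutions exist, a solution can be continued as long as it stays bounded, and solutions are locally unique where the equation is Lipschitz.

Our reference for the Borel hierarchy is [5]. A set is $\mathbf{\Sigma}^0_4$*-hard* if every $\mathbf{\Sigma}^0_4$ subset of a zero-dimensional Polish space is its preimage under a continuous map. It is $\mathbf{\Sigma}^0_4$*-complete* if in addition it is $\mathbf{\Sigma}^0_4$. As in [1], we start from
$$S_4=\{\alpha\in 2^{\mathbb{P}\times\mathbb{P}}\mid \forall^\infty n\,\forall^\infty m\ \alpha(n,m)=0\}.$$
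The next fact is standard (compare [5, §23]), and we recall the argument for convenience.

**Proposition 2.1.** *$S_4$ is $\mathbf{\Sigma}^0_4$-hard.*

*Proof.* Work in a zero-dimensional Polish space. If $A_0\supseteq A_1\supseteq\cdots$ and each $A_k$ is partitioned into countably many pieces, then a point is in $\bigcap_kA_k$ exactly when it is in infinitely many pieces, counted with their indices. An open set can be partitioned into countably many clopen sets. A $\mathbf{\Sigma}^0_3$ set can be partitioned into countably many $\mathbf{\Pi}^0_2$ sets: if it is $\bigcup_jC_j$ with each $C_j\in\mathbf{\Pi}^0_2$, intersect $C_j$ with the pieces of a partition of the $\mathbf{\Sigma}^0_2$ complement of $\bigcup_{i<j}C_i$ into differences of closed sets.

Applying the first remark twice, for every $\mathbf{\Sigma}^0_4$ set $A$ we find clopen sets $U_{n,m}$ such that $z\notin A$ if and only if there are infinitely many $n$ for which $z\in U_{n,m}$ for infinitely many $m$. Send $z$ to the characteristic function of $\{(n,m)\mid z\in U_{n,m}\}$. □

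## 3. The lower bound

We first describe a process governed by a different autonomous equation on each unit interval of time.

**Definition 3.1.** Fix $\alpha\in2^{\mathbb{P}\times\mathbb{P}}$. For $n\ge1$ let $w_n\colon(0,+\infty)\to[0,1]$ satisfy $w_n(1/m)=1-\alpha(n,m)$ for all $m\geq 1$, and be affine on each $[\frac1{m+1},\frac1m]$ and constant on $[1,+\infty)$. For $k\in\mathbb{N}$ let $g_k\colon\mathbb{R}\to\mathbb{R}$ vanish on $(-\infty,0]$ and be given for $y>0$ by
$$g_0(y)=\pi\sqrt y\,(1+y),\qquad g_{2n-1}(y)=-4\sqrt y,\qquad g_{2n}(y)=2\sqrt y\,w_n(y)\qquad(n\ge1).$$
An *$\alpha$-trajectory* is a continuous $\psi\colon[0,+\infty)\to\mathbb{R}$ such that $\psi(0)=0$ and $\psi'=g_k(\psi)$ on $(k,k+1)$ for every $k$. It is *admissible* if it is positive at $1,3,5,\dots$.

The role of $g_0$ is to let a trajectory climb to any height it likes. The functions $g_{2n-1}$ eventually bring it down to $0$, and $g_{2n}$ lets it leave $0$ only if the $n$-th row of $\alpha$ is eventually zero.

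Each $g_k$ is continuous on $\mathbb{R}$ and locally Lipschitz on $(0,+\infty)$. Trajectories are nonnegative, because all the $g_k$ vanish on $(-\infty,0]$. Put $r=\sqrt\psi$. On $(2n-1,2n)$ the function $r$ is nonincreasing, with $r'=-2$ where $r>0$. On $(2n,2n+1)$ it is nondecreasing, with $r'=w_n(\psi)\le1$ where $r>0$. Hence for $n\geq1$
$$r(2n)=(r(2n-1)-2)^+,\qquad r(2n)\le r(2n+1)\le r(2n)+1.\tag{1}$$

**Lemma 3.2.** *There is an admissible $\alpha$-trajectory if and only if $\alpha\in S_4$.*

*Proof.* Let $\psi$ be admissible. By (1) we have $r(2n+1)\le\max(r(2n-1)-1,\,1)$. So for all large $n$ we have $r(2n-1)\le1$, and therefore $\psi(2n)=0<\psi(2n+1)$. Fix such an $n$, and any $m$ with $1/m<\psi(2n+1)$. Then $\psi$ takes the value $1/m$ in $(2n,2n+1)$. If $\alpha(n,m)=1$, the constant $1/m$ solves $y'=g_{2n}(y)$, and Lipschitz uniqueness forces $\psi\equiv1/m$ on that interval. This contradicts $\psi(2n)=0$. Thus $\alpha\in S_4$.

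Conversely, suppose that $\forall^\infty m\ \alpha(n,m)=0$ for every $n>N$. On $[0,1]$ set
$$\psi(t)=\tan^2\big(\tfrac\pi2(t-c)^+\big),$$
with $c\in(0,1)$ so small that $r(1)>2N$. This solves $y'=g_0(y)$. We extend $\psi$ one interval at a time. On $[2n-1,2n]$ we let $r$ decrease with slope $-2$, stopping if it reaches $0$. On $[2n,2n+1]$ there are two cases.

If $\psi(2n)>0$, continue with any solution of $y'=g_{2n}(y)$. Since $0\le g_{2n}(y)\le2\sqrt{y^+}$, it exists on the whole interval and stays positive.

If $\psi(2n)=0$, then $n>N$, because (1) gives $r(2n)\ge r(1)-2n$. So $g_{2n}(y)=2\sqrt y$ on $[0,\varepsilon^2]$ for some $\varepsilon\in(0,1)$, and we continue with $\psi(t)=\big((t-2n-1+\varepsilon)^+\big)^2$.

In both cases $\psi(2n+1)>0$, so $\psi$ is admissible. □

It remains to turn admissibility into globality. We join the $g_k$ by a clock which stops at the integers, a device common in the simulation of discrete systems by differential equations (see for example [3]). Then we send to $-\infty$ a curve which touches the line $y=0$ at the times $1,3,5,\dots$.

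**Definition 3.3.** Let
$$s(t)=t-\frac{\sin2\pi t}{2\pi},\qquad \gamma(t)=\cos^2\frac{\pi t^+}{2}.$$
Put $f_\alpha(t,y)=0$ for $t\le0$, and $f_\alpha(t,y)=s'(t)g_k(y)$ for $t\in[k,k+1]$, $k\in\mathbb{N}$. Finally, let
$$F_\alpha(t,u)=e^{-u}\big(f_\alpha(t,e^u-\gamma(t))+\gamma'(t)\big).$$

Here $\gamma$ is $C^1$ and nonnegative, $\gamma(0)=1$, and the zeros of $\gamma$ are exactly $1,3,5,\dots$.

**Lemma 3.4.** *The map $\alpha\mapsto F_\alpha$ is continuous, and $F_\alpha\in\mathcal{G}_{(0,0)}$ if and only if $\alpha\in S_4$. Hence $\mathcal{G}$ and all the sets $\mathcal{G}_{(x,y)}$ are $\mathbf{\Sigma}^0_4$-hard.*

*Proof.* Each $g_k(y)$ is jointly continuous in $(\alpha,y)$. Indeed, near a point $y>0$ only finitely many entries of $\alpha$ matter, and near $y=0$ we have the bound $|g_{2n}(y)|\le2\sqrt{y^+}$. Since $s'$ vanishes at the integers, $f_\alpha(t,y)$ is jointly continuous in $(\alpha,t,y)$. So $F_\alpha(t,u)$ is jointly continuous in $(\alpha,t,u)$, which proves the first assertion.

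The substitution $u=\log(y+\gamma)$ matches the global solutions $u$ of $(F_\alpha,0,0)$ with the global solutions $y$ of $(f_\alpha,0,0)$ for which $y+\gamma>0$ everywhere.

The function $s$ is an increasing homeomorphism which fixes the integers and is a diffeomorphism on each $(k,k+1)$. So the global solutions of $(f_\alpha,0,0)$ are exactly the functions equal to $0$ on $(-\infty,0]$ and to $\psi\circ s$ on $[0,+\infty)$, where $\psi$ is an $\alpha$-trajectory. The integers cause no difficulty, since a continuous function which solves a continuous equation off a discrete set solves it everywhere.

Such a solution $y$ is nonnegative. Therefore $y+\gamma>0$ everywhere if and only if $y$ is positive at the zeros of $\gamma$, that is, if and only if $\psi$ is admissible. Lemma 3.2 now gives the second assertion. The third follows from proposition 2.1 by translating the initial condition. □

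## 4. The upper bound

Until the final theorem we consider only the initial condition $(0,0)$ and times $t\ge0$.

**Definition 4.1.** Give $[-\infty,+\infty]$ the metric $|\arctan a-\arctan b|$. Let $X$ be the metrizable space of continuous maps $[0,+\infty)\to[-\infty,+\infty]$, with uniform convergence on bounded intervals. For $F\in C(\mathbb{R}^2)$ let
$$\mathcal{K}_F=\{\varphi\in X\mid \varphi(0)=0,\text{ and }\varphi'(t)=F(t,\varphi(t))\text{ whenever }\varphi(t)\text{ is finite}\},$$
where the derivative at $0$ is one-sided. Let $\mathcal{G}_0^+$ be the set of $F$ such that some element of $\mathcal{K}_F$ is finite everywhere.

Thus $F\in\mathcal{G}_0^+$ means that $(F,0,0)$ has an ordinary solution on $[0,+\infty)$. Elements of $\mathcal{K}_F$ may stay at infinity or return from it, and this freedom makes $\mathcal{K}_F$ compact.

**Lemma 4.2.** *If $F_i\to F$ and $\varphi_i\in\mathcal{K}_{F_i}$, then a subsequence of $\{\varphi_i\}_i$ converges in $X$ to an element of $\mathcal{K}_F$.*

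*Proof.* Fix $k\ge1$ and let $M$ bound all the $|F_i|$ on $[0,k]\times[-k,k]$. The truncation $(-k)\vee(\varphi_i\wedge k)$ is $M$-Lipschitz on $[0,k]$. Indeed, if it takes distinct values $a,b$ at two times, then on some interval between those times $\varphi_i$ runs from $a$ to $b$ inside $[-k,k]$, and there $|\varphi_i'|\le M$.

So on $[0,k]$ each $\arctan\varphi_i$ is within $\frac\pi2-\arctan k\le\frac1k$ of an $M$-Lipschitz function. As $k$ is arbitrary, the $\varphi_i$ are equicontinuous on bounded intervals. By Arzelà–Ascoli a subsequence converges to some $\varphi\in X$.

On a compact interval where $\varphi$ is finite, the terms of this subsequence are eventually finite and converge uniformly in the usual sense. There we can pass to the limit in $\varphi_i(t_2)-\varphi_i(t_1)=\int_{t_1}^{t_2}F_i(t,\varphi_i(t))\,dt$. Hence $\varphi\in\mathcal{K}_F$. □

**Corollary 4.3.**

(a) *If $C\subseteq X$ is $\mathbf{\Sigma}^0_2$, then so is $\{F\mid\mathcal{K}_F\cap C\ne\emptyset\}$.*

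(b) *$\mathcal{K}_F$ is closed under pointwise suprema and infima of nonempty countable families.*

*Proof.* (a) If $C$ is closed, then the set in question is closed by lemma 4.2. Now take countable unions.

(b) Let $\varphi,\psi\in\mathcal{K}_F$, and suppose that $\varphi\vee\psi$ is finite at $t$. If $\varphi(t)\ne\psi(t)$, then $\varphi\vee\psi$ agrees with one of them near $t$. Otherwise both have derivative $F(t,\varphi(t))$ at $t$, and so does their maximum. Hence $\varphi\vee\psi\in\mathcal{K}_F$. A countable supremum is a pointwise limit of finite ones, so it lies in $\mathcal{K}_F$ by lemma 4.2. Infima are symmetric. □

Say that $\varphi\in X$ *escapes to $+\infty$ after $N$* if for some $T>N$ it is finite on $[0,T)$ and $\varphi(T)=+\infty$. Escape to $-\infty$ is defined likewise. If $\varphi$ is finite on $[0,N]$ but not everywhere, then it escapes after $N$ in one of the two directions.

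**Definition 4.4.** For $N\in\mathbb{N}$ we define two subsets of $C(\mathbb{R}^2)$.

- $F\in\mathcal{B}_N$ if some element of $\mathcal{K}_F$ escapes to $+\infty$ after $N$, and some element escapes to $-\infty$ after $N$.
- $F\in\mathcal{V}_N$ if there is $h\in\mathbb{N}$ such that for every $n\in\mathbb{N}$ some $\varphi_n\in\mathcal{K}_F$ is finite on $[0,n]$ and satisfies $|\varphi_n|\le h$ on $[0,N]$.

These two families determine $\mathcal{G}_0^+$.

**Theorem 4.5.** $\displaystyle\mathcal{G}_0^+=\bigcap_N\mathcal{B}_N\ \cup\ \bigcup_N(\mathcal{V}_N\setminus\mathcal{B}_N)$.

*Proof.* If $F\in\mathcal{G}_0^+$, then $F$ lies in every $\mathcal{V}_N$, and so it belongs to the right-hand side.

Suppose that $F\in\mathcal{V}_N\setminus\mathcal{B}_N$, with witnesses $\varphi_n$. By corollary 4.3(b), $\sup_n\varphi_n$ and $\inf_n\varphi_n$ are in $\mathcal{K}_F$, and both are finite on $[0,N]$. The first never takes the value $-\infty$, and the second never takes the value $+\infty$. If neither were finite everywhere, they would witness $F\in\mathcal{B}_N$. Hence $F\in\mathcal{G}_0^+$.

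Suppose finally that $F\in\bigcap_N\mathcal{B}_N$. For each $n$ choose $\varphi_n,\psi_n\in\mathcal{K}_F$ which escape after $n$ to $-\infty$ and $+\infty$ respectively. Redefine each of them to be constant from its escape time on. They remain in $\mathcal{K}_F$, and now $\varphi_n<+\infty$ and $\psi_n>-\infty$ everywhere. By corollary 4.3(b),
$$\theta=\sup_j\,(\varphi_j\wedge\psi_0\wedge\dots\wedge\psi_j)$$
belongs to $\mathcal{K}_F$. The $j$-th term is at most $\varphi_j$, and for $j>n$ it is at most $\psi_n$. Hence for every $n$
$$\varphi_n\wedge\psi_0\wedge\dots\wedge\psi_n\ \le\ \theta\ \le\ \varphi_0\vee\dots\vee\varphi_n\vee\psi_n.$$
On $[0,n]$ the left side is greater than $-\infty$ and the right side is less than $+\infty$. So $\theta$ is finite everywhere, and $F\in\mathcal{G}_0^+$. □

The complexity of the sets in theorem 4.5 can be read off from their definitions.

**Lemma 4.6.** *$\mathcal{B}_N$ is $\mathbf{\Sigma}^0_2$ and $\mathcal{V}_N$ is $\mathbf{\Sigma}^0_4$. Consequently $\mathcal{G}_0^+$ is $\mathbf{\Sigma}^0_4$.*

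*Proof.* For $a\ge0$, the conditions "$\varphi$ omits $+\infty$ on $[0,a]$" and "$\varphi$ omits $-\infty$ on $[0,a]$" define open subsets of $X$. Since $X$ is metrizable, its open and closed subsets are $\mathbf{\Sigma}^0_2$.

A function $\varphi\in X$ escapes to $+\infty$ after $N$ if and only if it is finite on $[0,N]$ and, for some rational $q>0$, it omits $-\infty$ but not $+\infty$ on $[0,q]$. This is a $\mathbf{\Sigma}^0_2$ condition, and so is its mirror image. By corollary 4.3(a), $\mathcal{B}_N$ is $\mathbf{\Sigma}^0_2$.

The condition "$\varphi$ is finite on $[0,n]$ and $|\varphi|\le h$ on $[0,N]$" is also $\mathbf{\Sigma}^0_2$. By corollary 4.3(a), $\mathcal{V}_N$ is a union over $h$ of intersections over $n$ of $\mathbf{\Sigma}^0_2$ sets, so it is $\mathbf{\Sigma}^0_4$.

Thus theorem 4.5 expresses $\mathcal{G}_0^+$ as the union of a $\mathbf{\Pi}^0_3$ set and countably many $\mathbf{\Sigma}^0_4$ sets. □

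**Theorem 4.7.** *$\mathcal{G}$ and all the sets $\mathcal{G}_{(x,y)}$ are $\mathbf{\Sigma}^0_4$-complete.*

*Proof.* Hardness is lemma 3.4. A solution on $(-\infty,x]$ and a solution on $[x,+\infty)$ with the same value at $x$ join to form a global one. Hence $(F,x,y)\in\mathcal{G}$ if and only if both functions
$$(t,u)\mapsto F(x+t,\,y+u),\qquad (t,u)\mapsto-F(x-t,\,y+u)$$
belong to $\mathcal{G}_0^+$. These functions depend continuously on $(F,x,y)$. By lemma 4.6, $\mathcal{G}$ is therefore $\mathbf{\Sigma}^0_4$, and so are its sections $\mathcal{G}_{(x,y)}$. □
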